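\documentclass[aps,prd,preprint,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\scri}{{\cal I}^+}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The lifespan of characteristic evolutions of matter falling into a black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The characteristic formulation of the Einstein equations has been used to compute the capture of a perfect fluid by a Schwarzschild black hole, with the past horizon as inner boundary. Here we prove, without symmetry, that this nonlinear problem has a solution out to null infinity, and we find how long the solution lasts. For dust or polytropic matter of small density amplitude $\lambda$, the lifespan in retarded time is $4M\log(1/\lambda)+O(1)$. For localized or suitable axisymmetric matter we also find the exact constant term. Unless the induced shift of the horizon is spherical, the evolution ends in a caustic, in a region where the spacetime is regular. We construct modified boundary data that multiply the lifespan by any prescribed factor.
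\end{abstract}

\maketitle

\section{Introduction}

Bishop, G\'omez, Lehner, Maharaj and Winicour~\cite{bglmw} extended the Bondi-Sachs evolution scheme to a perfect fluid without symmetry. They applied it to matter falling into a Schwarzschild black hole, taking the past horizon $r=2M$ as the inner worldtube $\Gamma$. Their evidence for stability and convergence was numerical. Here we ask whether the underlying problem has a solution, and for how long.

Let $\lambda$ be the amplitude of the density, and set $M=1$. We prove (Theorem~\ref{th:life}) that the solution exists, and is smooth from $\Gamma$ to null infinity $\scri$, up to a retarded time $u_*$ and no further, where
\[
4\log\frac{2}{e\lambda c_+}-o(1)\;\le\; u_*\;\le\;4\log\frac{2}{e\lambda c_-}+o(1)\qquad(\lambda\to0).
\]
The constants $0<c_-\le c_+<\infty$ are found from test-particle motion and one linear elliptic equation on the sphere. They coincide if the matter crosses at most one fifteenth of the area of the horizon. They also coincide, and have a closed form, for shells and blobs of the kind used in~\cite{bglmw}. The breakdown belongs to the continuum problem, so it cannot be removed by refining a grid. It can be postponed by slicing $\Gamma$ differently (Theorem~\ref{th:slice}).

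Existence for characteristic problems has been studied before. Rendall~\cite{rendall90} and Luk~\cite{luk} proved local existence in harmonic and double null coordinates, and Li and Zhu~\cite{lizhu} obtained a short piece of $\scri$ in vacuum. In Bondi-Sachs coordinates the usual first order reductions are only weakly hyperbolic~\cite{ghz}. Gundlach~\cite{gundlach} found a symmetric hyperbolic form of the equations linearized about Schwarzschild. Santos~\cite{santos} recently extended this to the nonlinear vacuum equations, and proved existence near the sphere where the initial cone meets a timelike worldtube. In contrast, the present result includes matter, reaches $\scri$, and covers the maximal time interval. On the numerical side, Ref.~\cite{particle} gives a rough lensing criterion for avoiding caustics. It also reports a capture run that crashes near the horizon, and attributes this to the growth of a velocity component.

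The mechanism is known in other contexts. Infalling matter displaces the event horizon according to an equation of Dray and 't~Hooft~\cite{dth,kvv,rss}; see~\cite{hc} for the horizon geometry in perturbation theory. The effect on outgoing rays becomes large at the ``scrambling time'' $4M\log(1/\lambda)$~\cite{ss,polchinski}. Caustic-free null hypersurfaces near a perturbed horizon were discussed in~\cite{kmp}, assuming decay rates from linear theory. What we add is the nonlinear existence proof, the criterion that fixes the moment of breakdown, and the boundary data that postpone it.

Section~\ref{s:form} collects notation and known results. Section~\ref{s:prob} formulates the problem and defines $c_\pm$. In section~\ref{s:space} we construct the spacetime in coordinates that do not break down, and in section~\ref{s:cones} we follow the Bondi-Sachs cones through it. The theorems are stated and proved in section~\ref{s:res}. A Conclusion follows, and an Appendix lists the equations used near $\scri$. No numerical computations are used.

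\section{Formalism}
\label{s:form}

\subsection{The null cone - previous results}

The Bondi-Sachs metric~\cite{bondi} is
\begin{equation}
ds^2=-e^{2\beta}\Big(1+\frac Wr\Big)du^2-2e^{2\beta}du\,dr+r^2h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu),
\label{eq:bs}
\end{equation}
where $\det h_{AB}=\det q_{AB}$ and $q_{AB}$ is the unit sphere metric. We write $D_A$ and $D^2$ for its connection and Laplacian, and $\xi=1/r$. As in~\cite{bglmw}, $q^A$ is a complex dyad and
\[
J=\tfrac12h_{AB}q^Aq^B,\qquad U=U^Aq_A,\qquad Q_A=r^2e^{-2\beta}h_{AB}U^B_{,r},\qquad Q=Q_Aq^A .
\]
On scalars $\eth=q^AD_A$.

Given $J$ and the fluid on a cone $u=$ const, radial integrations determine $\beta$, $Q$, $U$, $W$ and $J_{,u}$ in turn from their values on $\Gamma$. The equations are in~\cite{bglmw}, with one matter term corrected in~\cite{particle}. By the Bianchi identities and the fluid equations, the remaining Einstein equations hold if they hold on $\Gamma$.

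\subsection{Perfect fluid - previous results}
\label{s:fluid}

Let $T_{ab}=(\rho+p)v_av_b+pg_{ab}$, with
\[
\rho=w^n,\qquad p=K\rho^{1+2/n}.
\]
Either $K>0$ and $n\ge1$ is an integer, or $K=0$ and $n=1$ (dust). The law $p\propto\rho^{1.4}$ of~\cite{bglmw} has $n=5$. In terms of the Makino variable $w$, the fluid equations are
\begin{equation}
nv^aw_{,a}+w(1+Kw^2)v^a{}_{;a}=0,\qquad
(1+Kw^2)v^bv_{a;b}+(n+2)Kw(\delta_a^b+v_av^b)w_{,b}=0 .
\label{eq:euler}
\end{equation}

Couple these to the Einstein equations in a wave gauge. For $K>0$ and small $w$, the system is symmetric hyperbolic, also where $w=0$~\cite{rendall92}. For dust it is hyperbolic in the sense of Leray, once the Einstein equations are differentiated along $v^a$~\cite{cb}. In both cases we use the following standard consequences.
\begin{itemize}
\item Smooth solutions are unique, and propagation is causal.
\item Small smooth perturbations of the data and sources give solutions on any compact time interval on which the unperturbed solution exists. They depend smoothly on parameters.
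\item Solutions are locally geometrically unique, also for data on two intersecting null hypersurfaces~\cite{rendall90}. Hence globally hyperbolic developments of the same data, or of parts of them, embed in a common development~\cite{cbg}.
\end{itemize}

\subsection{The Schwarzschild background - previous results}

Let $g_0$ be the Schwarzschild metric of unit mass. Its retarded and advanced times are $u_S$ and $\nu=u_S+2r_*$, where $r_*=r+2\log(r/2-1)$. We use the Kruskal coordinates
\[
Y=e^{\nu/4},\qquad Z=\frac2e\,e^{-u_S/4},
\]
for which
\begin{equation}
YZ=(r-2)e^{(r-2)/2},\qquad g_0=\frac{16}{r}e^{1-r/2}\,dY\,dZ+r^2q_{AB}dx^Adx^B .
\label{eq:kruskal}
\end{equation}
Then $\Gamma$ is $Y=0$, the future horizon is $Z=0$, and the cone $u_S=0$ is $Z=2/e$.

Fix $0<r_0<2$ and let ${\cal M}=\{Y>0,\ r\ge r_0\}$. On $\cal M$ we take components in the time $t=\nu-r$ and the Cartesian coordinates built from $(r,x^A)$. The slices $t=$ const are spacelike. The boundary $r=r_0$ is a future spacelike boundary and needs no data.

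Let $\Upsilon(g)$ be the wave map gauge one-form of $g$ relative to $g_0$, and let $\delta_g^*$ be the symmetrized gradient. Let ${\cal L}$ be the linearization of ${\rm Ric}(g)-\delta_g^*\Upsilon(g)$ at $g_0$. It is a constant multiple of the Lichnerowicz wave operator. Let $t_*$ differ from $t$ by a function of $r$, with $t_*=\nu$ near the horizon and $t_*=u_S$ for large $r$. Put $\hat{\cal L}(\sigma)=e^{i\sigma t_*}{\cal L}e^{-i\sigma t_*}$, acting on stationary tensors.

We need one result from black hole stability theory. It is due to H\"afner, Hintz and Vasy (Theorem 4.3 and Proposition 9.1 of~\cite{hhv}).
\begin{quote}
(S) For ${\rm Im}\,\sigma>0$, the operator $\hat{\cal L}(\sigma)$ is invertible between polynomially weighted Sobolev spaces on $r\ge r_0$, of arbitrarily high order. The inverse is holomorphic in $\sigma$. It is polynomially bounded in $\sigma$ in every strip $0<\gamma_1\le{\rm Im}\,\sigma\le\gamma_2$.
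\end{quote}

\section{The capture problem in the null cone formalism}
\label{s:prob}

\subsection{Initial and boundary data}
\label{s:data}

On $\Gamma$, at $r=2$, we take the data of~\cite{bglmw},
\begin{equation}
\beta=Q=U=J=0,\qquad W=-2 .
\label{eq:bdata}
\end{equation}
Thus the cone $u$ starts from the cut $Z=(2/e)e^{-u/4}$. On $u=0$ we take
\begin{equation}
w=\eps\hat w,\qquad J=\lambda\hat J,\qquad \lambda=\eps^n ,
\label{eq:idata}
\end{equation}
so that $\rho=\lambda\hat w^n$. Here $\hat w\ge0$ and $\hat J$ are smooth with compact support in $r>2$, and $\hat w\not\equiv0$. The velocity components $v_r<0$ and $v_A$ are given smooth functions near ${\rm supp}\,\hat w$, independent of $\eps$.

We assume throughout that the matter is captured without shell crossing, in the following sense.
\begin{quote}
(C) The geodesics of $g_0$ with these initial velocities, starting near ${\rm supp}\,\hat w$, all reach some radius $r_0<2$. Their flow map is an embedding up to that radius.
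\end{quote}
Let $\mathring v^a$ be their velocity field, and let $\mathring\rho$ be the conserved density with initial value $\hat w^n$. Define functions $m$ and $F$ on the sphere by
\begin{equation}
m=8\pi\int_0^\infty\mathring\rho\,\mathring v_Y^2\Big|_{Z=0}dY
=32\pi\int\mathring\rho\,\mathring v_\nu^2\Big|_{r=2}e^{-\nu/4}d\nu,
\qquad (1-D^2)F=m .
\label{eq:mF}
\end{equation}
The last equation is that of Dray and 't~Hooft~\cite{dth}. Put $m_+=\max m>0$. By the maximum principle $0\le F\le m_+$, and $F<m_+$ everywhere unless $m$ is constant.

\subsection{Regular solutions and regular cones}

A \emph{regular solution} on $[0,u_1]$ is a smooth solution (\ref{eq:bs}) of the Einstein equations on $0\le u\le u_1$, $r\ge2$, such that
\begin{itemize}
\item $\beta$, $U$, $J$ and $W/r^2$ are smooth in $\xi$ up to $\xi=0$;
\item $w$ is smooth with compact support in $r>2$, and (\ref{eq:euler}) holds near that support.
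\end{itemize}
The \emph{lifespan} $u_*$ is the supremum of such $u_1$. Nothing is required of the velocity away from the matter.

A regular solution is a globally hyperbolic development of its data. Indeed, future causal curves satisfy $du\ge0$ and $dr\ge-\frac12(1+W/r)du\ge-Cr\,du$. So past causal curves stay at bounded $r$ and end on $u=0$ or on $\Gamma$. The uniqueness statement of section~\ref{s:fluid} therefore applies.

Now consider a solution in any coordinates, with a smooth null conformal boundary $\scri$. The \emph{cone} of a cut of $\Gamma$ is the congruence of its outgoing null normal geodesics. We call the cone \emph{regular} if every generator reaches $\scri$ and has no focal point, either at finite distance or on $\scri$.

\begin{lemma}
\label{l:cones}
Consider a foliation of $\Gamma$ by cuts, $0\le u\le u_1$. If all their cones are regular, they define a regular solution on $[0,u_1]$. If one of them has a point of negative expansion, there is no regular solution on $[0,u_1]$ with the corresponding data.
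\end{lemma}

\begin{proof}
Let $l=\partial_s$ be the affine generator, with $s=0$ and $g(\partial_u,l)=-1$ on $\Gamma$. Carry $u$ and $x^A$ along it. The relations $g(\partial_u,l)=-1$ and $g(\partial_A,l)=0$ are preserved. So the pulled-back metric is nondegenerate exactly where there is no focal point.

Put $r^4=\det g_{AB}/\det q_{AB}$. Let $\hat g=\Omega^2g$ be the conformal metric, and put $\hat l=\Omega^{-2}l$ and $\hat r=\Omega r$. On a regular cone $\hat r$ is smooth and positive up to $\scri$, and
\begin{equation}
e^{-2\beta}:=l(r)=\Omega\,\hat l(\hat r)-\hat r\,\hat l(\Omega)
\label{eq:betascri}
\end{equation}
is positive near $\scri$. By the Raychaudhuri equation the expansion $2l(r)/r$ is nonincreasing, so it is positive everywhere. Hence $\xi=\Omega/\hat r$ is a smooth coordinate from $\Gamma$ to $\scri$, and $\xi^2g$ is smooth and nondegenerate. This gives (\ref{eq:bs}) with $\beta$, $U$, $J$ and $\xi^3W$ smooth. The last of these vanishes at $\xi=0$, because $\scri$ is null.

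Conversely, the generators of a regular solution are complete and have expansion $2e^{-2\beta}/r>0$. The second claim follows by embedding both spacetimes in a common development.
\end{proof}

\subsection{Distorted cones in the Schwarzschild spacetime}

Consider in $g_0$ the cut $Z=f(x^A)>0$, that is $u_S=\phi:=-4\log(ef/2)$. The generator from $x$, normalized to unit energy, has angular momentum $D_A\phi$. Write $D_A\phi=b\,\ell_A$, with $b\ge0$ and $\ell_A$ a unit covector. If $b<\sqrt{27}$, the generator moves outward to $\scri$. On reaching $\xi$ it has turned, in the direction $\ell_A$, through the angle
\begin{equation}
\Phi(b,\xi)=\int_\xi^{1/2}\frac{b\,d\xi'}{\sqrt{1-b^2\xi'^2(1-2\xi')}} .
\label{eq:Phi}
\end{equation}
Write $\Phi(b)=\Phi(b,0)$, and define $b_\pi<\sqrt{27}$ by $\Phi(b_\pi)=\pi$. Where $b<b_\pi$, set
\begin{equation}
{\cal A}_{AB}=D_AD_B\phi+\frac{\ell_A\ell_B}{\Phi'(b)}+b\cot\Phi(b)\,(q_{AB}-\ell_A\ell_B).
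\label{eq:A}
\end{equation}
At $b=0$ the last two terms have the limit $2q_{AB}$.

Let $a[f]$ be the infimum of the eigenvalues of ${\cal A}_{AB}$ over $\{b<b_\pi\}$. It is unchanged when $f$ is multiplied by a constant. Since $b$ vanishes somewhere, $a[f]=-\infty$ if $b$ reaches $b_\pi$.

\begin{lemma}
\label{l:lens}
If $a[f]>0$, the cone of $Z=f$ in $g_0$ is regular. If $a[f]<0$, some generator with $b<b_\pi$ has negative expansion at a finite radius.
\end{lemma}

\begin{proof}
The angular position at $\xi$ is $\Lambda_\xi(x)=\exp_x(\Phi(b,\xi)\ell)$. A Jacobi field of the cone at fixed $\xi$ is orthogonal to the generator, so its angular part determines its $u_S$ component. Focal points are therefore the singular points of $\Lambda_\xi$. In parallel frames along and across $\ell$, the Jacobi equation on the unit sphere gives
\[
d\Lambda_\xi={\rm diag}\Big(\Phi_{,b},\frac{\sin\Phi}{b}\Big)
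\Big[DD\phi+{\rm diag}\Big(\frac1{\Phi_{,b}},\,b\cot\Phi\Big)\Big].
\]
Let $b<b_\pi$. As $\xi$ falls from $1/2$ to $0$, both $\Phi/b$ and $\Phi_{,b}$ increase strictly from zero. So the first factor is invertible, and the bracket decreases strictly from $+\infty$ to ${\cal A}_{AB}$.

If ${\cal A}_{AB}>0$, the bracket is never singular. If ${\cal A}_{AB}$ has a negative eigenvalue, there is a first focal point at some $\xi>0$, and the expansion is negative just before it.
\end{proof}

The constants in the lifespan are
\begin{equation}
\begin{split}
c_+&=\sup\big(\{m_+\}\cup\{c>m_+:\ a[c-F]\le0\}\big),\\
c_-&=\sup\big(\{m_+\}\cup\{c>m_+:\ a[c-F]<0\}\big).
\end{split}
\label{eq:cpm}
\end{equation}
Since $a[c-F]\to2$ as $c\to\infty$, we have $m_+\le c_-\le c_+<\infty$. The constants do not depend on $\hat J$ or on $K$.

\section{Construction of the spacetime}
\label{s:space}

We call a smooth field \emph{tempered} if each of its derivatives is $O(e^{\alpha t})$ as $t\to+\infty$, uniformly in space, for every $\alpha>0$. We call it \emph{retarded} if it vanishes for $t<r-C$, for some $C$. Products of tempered fields are tempered.

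We write $O_*(\eps^j)$ for a quantity whose $C^k$ norm is $O(\eps^{j-\alpha})$ as $\eps\to0$, for every $k$ and every $\alpha>0$. A tempered retarded field is $O_*(1)$ for $t=O(\log(1/\eps))$.

\subsection{The linear equation}

\begin{lemma}
\label{l:lin}
If $S$ is tempered and retarded, the retarded solution of ${\cal L}h=S$ is tempered.
\end{lemma}

\begin{proof}
Fix $\alpha>0$. Let $\chi(r/R)$ be a cutoff equal to $0$ for $r\le R$ and to $1$ for $r\ge2R$. Use it to interpolate between the flat wave operator inside and $\cal L$ outside. This gives a stationary operator ${\cal L}'$ on $\mathbb R^4$ for which $\partial_t$ is timelike. Its first and zeroth order coefficients are $O(R^{-2})$ and $O(R^{-3})$.

Let $h'$ be the retarded solution of ${\cal L}'h'=\chi S$. Apart from the source, the sum of its $\partial_t$-energy and $\alpha^2\|h'\|_{L^2}^2$ grows at a rate at most $C(\alpha+R^{-2}+R^{-3}/\alpha)$. Take $R$ large, commute with $\partial_t$, and use ellipticity of the spatial part. Then all derivatives of $h'$ are $O(e^{C\alpha t})$, with $C$ an absolute constant.

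The difference $h-\chi h'$ has a source $S'$ that is supported in $r\le2R$ and obeys the same bounds. For $\gamma>C\alpha$ put
\[
h''=\frac1{2\pi}\int_{{\rm Im}\,\sigma=\gamma}e^{-i\sigma t_*}\hat{\cal L}(\sigma)^{-1}\hat S'(\sigma)\,d\sigma ,
\]
where $\hat S'$ is the Fourier-Laplace transform in $t_*$. It decays rapidly in ${\rm Re}\,\sigma$. By (S), the integral is independent of $\gamma$ and solves ${\cal L}h''=S'$.

Since $t_*\le t-r+C$, all derivatives of $h''$ are $O(e^{\gamma t-\gamma r/2})$. For large $\gamma$, the ordinary energy estimate started from $t=-\infty$ shows that $h''=h-\chi h'$. Taking $\gamma=2C\alpha$ proves the lemma, since $\alpha$ is arbitrary.
\end{proof}

\subsection{Existence for logarithmic times}

\begin{prop}
\label{p:near}
Fix $A>0$. For small $\eps$ the data (\ref{eq:bdata}), (\ref{eq:idata}) have a smooth development on
\[
{\cal M}\cap\{Z\le2/e,\ t\le A\log(1/\eps)\}.
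\]
It equals $g_0$ for $Y$ below a fixed positive constant. The matter lies in a fixed compact set, and
\begin{equation}
T_{ab}=\lambda\mathring\rho\,\mathring v_a\mathring v_b+O(\lambda\eps).
\label{eq:T}
\end{equation}
There are tempered fields $h_j$, independent of $A$ and $\eps$, such that for every $N\ge n$
\begin{equation}
g=g_0+\sum_{j=n}^N\eps^jh_j+O_*(\eps^{N+1}).
\label{eq:exp}
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a solution to infinite order on the cone.} We follow Rendall's reduction to a Cauchy problem~\cite{rendall90}. The cone $u=0$ is not characteristic for (\ref{eq:euler}). So the radial hierarchy and (\ref{eq:euler}) determine all $u$-derivatives on it, smoothly in $\eps$. For $r$ less than some $R_a>2$ they are those of $g_0$. The resulting formal series therefore solves all the Einstein equations.

Beyond the support of the data, $J=0$ and $\beta=\beta(x^A)$ on $u=0$. There each Taylor coefficient arises from earlier ones by differentiation, multiplication and radial integration. So it is polynomially bounded in $r$, as is each of its derivatives.

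Identify $(u,r,x^A)$ with $(u_S,r,x^A)$, and extend $\mathring v^a$ to a unit timelike field on $\cal M$. Sum the series for the deviation from $(g_0,0,\mathring v)$ by Borel's method. The $j$th term is cut off at $|u|\sim C_j^{-1}r^{-N_j}$, with $C_j$ and $N_j$ large. The velocity deviation is also cut off outside a neighborhood of ${\rm supp}\,\hat w$. This gives fields $(\tilde g,\tilde w,\tilde v)$ with
\[
\tilde g-g_0=O(\lambda),\qquad \tilde w=O(\eps),\qquad \tilde v-\mathring v=O(\eps).
\]
These differences are supported in $\{|u_S|\le1,\ r\ge R_a\}$. Each of their derivatives, including those in $\eps$, is polynomially bounded in $r$. On that support $r\le t+C$, so such bounds are tempered.

\emph{Step 2: bounded times.} We solve
\begin{equation}
{\rm Ric}(g)-\delta_g^*\big(\Upsilon(g)-\Upsilon(\tilde g)\big)-8\pi\big(T-\tfrac12g\,{\rm tr}_gT\big)=0
\label{eq:red}
\end{equation}
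together with (\ref{eq:euler}), after adding the following forcing terms.
\begin{itemize}
\item For $Z>2/e$, each equation is forced by the residual of $(\tilde g,\tilde w,\tilde v)$.
\item For $Z\le2/e$, only the velocity equation is forced, by $1-\chi$ times its residual. Here $\chi=1$ near ${\rm supp}\,\mathring\rho$. The support of $\chi$ is so small that on it $\mathring v$ is geodesic and the residual vanishes to infinite order at the cone.
\end{itemize}
The forcing is smooth. The background $(g_0,0,\mathring v)$ solves the forced system when $\eps=0$. It also does so for all $\eps$ at early $t$, and for small $Y$. We start from it at early $t$.

By section~\ref{s:fluid}, the solution exists on any bounded time interval for small $\eps$, and is smooth in $\eps$. By causality it equals $(\tilde g,\tilde w,\tilde v)$ for $Z\ge2/e$, and equals the background for small $Y$. So it takes the prescribed data.

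The support of $w$ is carried by $v^a$. By (C), in $Z\le2/e$ it stays where $\chi=1$, and it leaves $\cal M$ before a fixed time $t_1$. Hence $T^{ab}{}_{;b}=0$ in $Z\le2/e$. The one-form $\Upsilon(g)-\Upsilon(\tilde g)$ then obeys a homogeneous wave equation and vanishes for $Z\ge2/e$. So it vanishes everywhere, and the Einstein equations hold in $Z\le2/e$. The leading order of (\ref{eq:euler}) gives (\ref{eq:T}).

\emph{Step 3: the Taylor coefficients.} By uniqueness, the Taylor coefficients $h_j$ of $g$ in $\eps$ are defined on all of $\cal M$. They vanish for $0<j<n$, and they satisfy ${\cal L}h_j=S_j$. The source $S_j$ consists of compactly supported matter terms and of products, with bounded coefficients, of earlier $h_i$, the fields of Step 1, and their derivatives. By induction and Lemma~\ref{l:lin}, every $h_j$ is tempered and retarded.

\emph{Step 4: the remainder.} We use a high order approximation to absorb a crude energy estimate, a device familiar from~\cite{grenier}. For $t_1\le t\le A\log(1/\eps)$, the forced equation (\ref{eq:red}) is a vacuum wave equation. The partial sum $g^{(N)}$ in (\ref{eq:exp}) solves it with an error $O_*(\eps^{N+1})$, supported in $r\le t+C$.

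Fix $k\ge4$. Let $E$ be an energy norm of $g-g^{(N)}$, equivalent to the $H^k\times H^{k-1}$ norm. While $E$ is below a fixed small constant, the quasilinear energy estimate gives, for small $\eps$,
\[
\dot E\le C_kE+\eps^N,\qquad E(t_1)\le\eps^N .
\]
The constant $C_k$ is independent of $N$, because $g^{(N)}-g_0$ and $\tilde g-g_0$ are $O_*(\lambda)$. Hence $E\le C\eps^{N-AC_k}$. Taking $N$ large closes the estimate and continues the solution. It also gives (\ref{eq:exp}) at any lower order, with any number of derivatives.
\end{proof}

\subsection{Extension to null infinity}

\begin{prop}
\label{p:far}
Fix $A>0$ and $\xi_1<1/2$. For small $\eps$ the development contains a region with coordinates, again called $(u_S,\xi,x^A)$, ranging over
\[
0\le u_S\le A\log(1/\eps),\qquad 0<\xi\le\xi_1 .
\]
They agree with the previous ones at bounded $r$. The metric $\xi^2g$ extends smoothly to a null boundary $\xi=0$, and $\xi^2g=\xi^2g_0+O_*(\lambda)$ in these coordinates.
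\end{prop}

\begin{proof}
Let $L=3A\log(1/\eps)$, and apply Proposition~\ref{p:near} for $t\le4L$. Measure lengths in units of $L$. This changes estimates only by powers of $L$, and the background mass becomes $1/L$.

The hypersurface $\Sigma=\{u_S+r=3,\ 0\le u_S\le1\}$ is spacelike and lies in vacuum. From its cuts $u_S=$ const we start Newman-Unti coordinates $(u',s,x^A)$~\cite{np}. Here $s$ is affine, and $u'=u_S$, $s=r$ on $\Sigma$. In this proof $\xi=1/s$. We work on
\[
{\cal D}=\{0\le u'\le1,\quad 0<\xi\le1/(3-u'),\quad u'-\xi\le1/2\}.
\]

The Appendix lists rescaled frame, connection and curvature variables whose equations are regular at $\xi=0$. Their Schwarzschild values are bounded with all derivatives, uniformly in $L$. Let ${\cal V}$ be their deviation from these values. By Proposition~\ref{p:near}, ${\cal V}=O_*(\lambda)$ on $\Sigma$, including transversal derivatives. The same holds on $u'=0$, up to $\xi=0$. This follows from the ordinary differential equations in the Appendix, since that part of the initial cone is shear-free.

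The Appendix also gives a future causal energy current. Apply it to ${\cal V}$ and its derivatives of order at most $k$, on the part of $\cal D$ where $u'+\log s\le T$. Use $u'-\xi$ as time function. While ${\cal V}$ is small, the following hold.
\begin{itemize}
\item The level sets of $u'-\xi$ are uniformly spacelike for $\xi^2g$.
\item The boundary $u'+\log s=T$ is spacelike, so its flux has the favorable sign.
\item The incoming fluxes through $\Sigma$ and $u'=0$ are $O_*(\lambda^2)$.
\item Each level set ends on $\Sigma$. Integrating along it from $\Sigma$, and using the Sobolev inequality on spheres, bounds sup norms with uniform constants.
\end{itemize}
For large $k$, Gronwall's inequality on this bounded time interval gives ${\cal V}=O_*(\lambda)$, uniformly in $T$. At still higher orders the estimates are linear in the top derivatives, so all derivatives are bounded.

A solution exists near every compact part of the initial cone~\cite{luk}. The bounds keep the frame nondegenerate, so local existence for the Cauchy problem continues the solution past every value of $T$. It thus exists on $\cal D$ and extends smoothly to $\xi=0$. That boundary is null by (\ref{eq:frame}).

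Where the two constructions overlap, the geodesic equation shows that their coordinates differ by $O_*(\lambda)$. Interpolating between them with a cutoff gives the stated chart.
\end{proof}

\section{The late null cones}
\label{s:cones}

\subsection{An approximate event horizon}

Near the future horizon we write an outgoing null hypersurface as $r=2+y(\nu,x^A)$. The null condition can be solved for $y_{,\nu}$, because $g^{\nu r}$ is near $1$ and $g^{\nu\nu}$ is small. It becomes
\begin{equation}
y_{,\nu}=H(\nu,x,y,Dy),\qquad H=H_0+\sum_{j=n}^N\eps^jH_j+O_*(\eps^{N+1}),
\label{eq:HJ}
\end{equation}
where
\[
H_0(y,P)=\frac{y}{2(2+y)}+\frac{|P|^2}{2(2+y)^2}.
\]
The $H_j$ are tempered, and $H=H_0$ for small $Y$. The characteristics of (\ref{eq:HJ}) are the null generators. By (\ref{eq:kruskal}), the cone of the cut $Z=Z(x^A)$ is the solution with $y/Y\to Z(x^A)$ as $Y\to0$.

We seek a formal solution $\sum_{j\ge n}\eps^jy_j$. At each order $(\partial_\nu-\frac14)y_j=R_j$, where $R_j$ is a polynomial in the earlier $y_i$ and $Dy_i$ with tempered coefficients. We choose
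\begin{equation}
y_j=-\int_\nu^\infty e^{(\nu-\nu')/4}R_j\,d\nu' .
\label{eq:yj}
\end{equation}
By induction, $y_j$ is tempered and $y_j=YF_j(x^A)+O(Y^2)$ as $Y\to0$. Put
\[
y^{(N)}=\sum_{j=n}^N\eps^jy_j,\qquad F^{(N)}=\sum_{j=n}^N\eps^jF_j .
\]

Let $k$ be the generator of a cone, normalized by $k(Y)=1$, and let $\theta$ be its expansion. At $Y=0$, Eq.~(\ref{eq:HJ}) gives $dr/dY=Z$ and $dx^A/dY=-D^AZ$. Hence, for any cut,
\begin{equation}
\theta\big|_\Gamma=(1-D^2)Z .
\label{eq:theta0}
\end{equation}

\begin{lemma}
\label{l:shift}
$F_n$ is the function $F$ of (\ref{eq:mF}). For fixed $0<c<m_+$ and small $\eps$, the cone of the cut $Z=\lambda c$ has a point of negative expansion.
\end{lemma}

\begin{proof}
Consider a cut $Z=\lambda Z_1(x^A)$ and a bounded range of $Y$. The expansion, shear and non-affinity of $k$ are $O(\lambda)$, since they vanish on the Schwarzschild horizon. The Raychaudhuri equation, with (\ref{eq:T}) and (\ref{eq:theta0}), gives
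\begin{equation}
\lim_{\eps\to0}\frac\theta\lambda=(1-D^2)Z_1-8\pi\int_0^Y\mathring\rho\,\mathring v_Y^2\,dY' .
\label{eq:ray}
\end{equation}

For $Z_1=F_n$ the cone is $y=\lambda y_n+O(\lambda\eps)$. The left side of (\ref{eq:ray}) is then $4/Y$ times a linear expression in $y_n$, $h_n$ and their derivatives, with coefficients independent of $\nu$. That expression is tempered, so the left side tends to zero as $Y\to\infty$. Thus $(1-D^2)F_n=m$.

For $Z_1=c$ the right side equals $c-m$ once the matter has been crossed. This is negative where $m=m_+$.
\end{proof}

\subsection{The limit of the cones}

A cone that starts a distance $\delta$ from the approximate horizon stays near it for an advanced time $4\log(1/\delta)$. The next result says that it then leaves as a cone of the Schwarzschild spacetime.

\begin{prop}
\label{p:limit}
Fix $N\ge n$ and $0<N'<N+1$. Let $\eps_i\to0$ and $\eps_i^{N'}\le\delta_i\le1$, and let $f_i\to f>0$ in $C^\infty(S^2)$. Consider the cones of the cuts
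\[
Z=F^{(N)}+\delta_if_i\le2/e .
\]
For large $i$ they have no focal point up to a certain cross-section near $r=2$. Beyond it, after a backward time translation by $4\log(1/\delta_i)$, their generators converge smoothly to those of the cone of $Z=f$ in $g_0$. The convergence holds up to and including $\scri$, on compact subsets of $\{b<\sqrt{27}\}$.

In particular, for large $i$ the cone is regular if $a[f]>0$, and has a point of negative expansion if $a[f]<0$.
\end{prop}

\begin{proof}
Take $A=4N+5$ in Propositions~\ref{p:near} and~\ref{p:far}, and drop the index $i$. The difference $y-y^{(N)}$ satisfies (\ref{eq:HJ}) with Hamiltonian $H_0+\eta$, where
\[
\eta(\nu,x,y,P)=H(\nu,x,y+y^{(N)},P+Dy^{(N)})-y^{(N)}_{,\nu}-H_0(y,P).
\]
By the construction of $y^{(N)}$, for small $(y,P)$,
\begin{equation}
\eta=O_*(\eps)\min(1,Y),\qquad \eta(\nu,x,0,0)=O_*(\eps^{N+1})\min(1,Y^2).
\label{eq:eta}
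\end{equation}

Put $\zeta=\delta Y$ and $y-y^{(N)}=\zeta z$. Then $z\to f_i$ as $\nu\to-\infty$, and
\begin{equation}
z_{,\nu}=\zeta\left(\frac{|Dz|^2}{2(2+\zeta z)^2}-\frac{z^2}{4(2+\zeta z)}\right)+\frac1\zeta\,\eta(\nu,x,\zeta z,\zeta Dz).
\label{eq:z}
\end{equation}
Without its last term, and with $\zeta$ as the independent variable, this equation does not involve $\delta$. It then describes the cone of $Z=f$ in $g_0$. Fix a small $\zeta_1$ such that this reference solution is smooth and positive for $0\le\zeta\le\zeta_1$.

Regard the last term as a function of $(x,z,Dz)$ on a bounded set. By (\ref{eq:eta}) and the mean value theorem, it is
\[
\big[O_*(\eps)+O_*(\eps^{N+1-N'})\big]\min(1,Y).
\]
The range $\zeta\le\zeta_1$ lies in $\nu\le4N'\log(1/\eps)$. So the integral over $\nu$ of each $C^k$ norm of this term tends to zero. The first term has bounded integral, because $\int\zeta\,d\nu=4\zeta_1$.

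Apply Gronwall's inequality to the characteristic equations of (\ref{eq:z}) and to their derivatives in the initial point. The characteristics converge smoothly to those of the reference solution for $\zeta\le\zeta_1$. In particular there is no focal point in this range.

At $\zeta=\zeta_1$ we have $r=2+\zeta_1z+O_*(\eps)$ and $\nu=4\log(\zeta_1/\delta)$. So after the time translation, the positions and directions of the generators converge smoothly, at radii bounded away from $2$. From there a reference generator with $b<\sqrt{27}$ meets $\scri$ transversally, after a bounded affine length of $\xi^2g_0$. This metric is invariant under the translation. Proposition~\ref{p:far} and the smooth dependence of geodesics on the metric give the convergence. The last statement follows from Lemma~\ref{l:lens}, since both of its conclusions are open conditions.
\end{proof}

\section{Results}
\label{s:res}

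\subsection{The lifespan}

\begin{theorem}
\label{th:life}
Take the data of section~\ref{s:data}, satisfying (C). For small $\lambda$ the problem has a unique regular solution on $0\le u<u_*$, and as $\lambda\to0$
\begin{equation}
4\log\frac{2}{e\lambda c_+}-o(1)\le u_*\le4\log\frac{2}{e\lambda c_-}+o(1).
\label{eq:life}
\end{equation}
If $m$ is not constant, then in addition:
\begin{itemize}
\item the cone $u=u_*$ has a focal point on $\scri$, and $\max_{\scri}\beta\to\infty$ as $u\uparrow u_*$;
\item all cones with $u\le u_*$ meet $\scri$ in $u_S\le4\log(1/\lambda)+O(1)$, although the spacetime has a smooth $\scri$ up to $u_S=A\log(1/\lambda)$, for any fixed $A$.
\end{itemize}
\end{theorem}

\begin{proof}
Label the cuts by $c=(2/e)e^{-u/4}/\lambda$, so that $Z=\lambda c$. By Lemma~\ref{l:shift},
\[
Z=F^{(n)}+\delta f,\qquad \delta=\lambda c,\qquad f=1-F/c .
\]
We use Proposition~\ref{p:limit} with $N=n$ and $N'=n+\frac12$.

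\emph{Lower bound.} Fix $c_0>c_+$. Suppose there were $\eps_i\to0$ and cones with $u_i\ge0$ and $c_i\ge c_0$ that are not regular. Along a subsequence $c_i\to c\in[c_0,\infty]$, and $f_i\to1-F/c$. This limit has $a>0$, by (\ref{eq:cpm}) or because $a[1]=2$. That contradicts Proposition~\ref{p:limit}. So for small $\eps$ all cones with $c\ge c_0$ are regular, and Lemma~\ref{l:cones} gives the solution. Now let $c_0\downarrow c_+$. Uniqueness holds because the data determine both the geometry and the coordinates.

\emph{Upper bound.} There are values $c\le c_-$, arbitrarily close to $c_-$, for which either $c<m_+$ or $a[c-F]<0$. By Lemma~\ref{l:shift} or Proposition~\ref{p:limit}, the cone then has a point of negative expansion for small $\eps$. By Lemma~\ref{l:cones}, no regular solution reaches it.

\emph{The breakdown.} Let $m$ be nonconstant, so that $c_--F>0$. For $c>c_-$ we have $a[c-F]\ge0$, and hence $b<b_\pi$ everywhere. By continuity there is $c_1<c_-$ such that, uniformly for $c\ge c_1$, $f$ is positive and $b$ stays below $\sqrt{27}$. We apply Proposition~\ref{p:limit} along subsequences, as above. For small $\eps$, all generators of these cones reach $\scri$, at
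\[
u_S=4\log(1/\delta)+O(1)\le4\log(1/\lambda)+O(1).
\]

Among these cones regularity is an open condition, and by the upper bound it fails for one of them. Let $u_1$ be the first time it fails. For $u<u_1$ the area element increases along each generator. By continuity it is nondecreasing at $u=u_1$, so that cone has no focal point at finite distance. It therefore has one on $\scri$. On the corresponding generator, $\hat r|_{\scri}\to0$ as $u\uparrow u_1$, and (\ref{eq:betascri}) gives $\beta\to\infty$. Hence $u_*=u_1$. The remaining statement is Proposition~\ref{p:far}.
\end{proof}

\subsection{Boundary data that extend the evolution}

The cuts in (\ref{eq:bdata}) approach the horizon of the unperturbed black hole. We now let them approach the approximate horizon of the perturbed one. For $N\ge n$ put
\begin{equation}
Z(u,x^A)=F^{(N)}+e^{-u/4}f_N,\qquad f_N=\frac2e-F^{(N)} .
\label{eq:slice}
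\end{equation}
The initial cone is unchanged.

\begin{theorem}
\label{th:slice}
Keep the initial data of Theorem~\ref{th:life}, and replace (\ref{eq:bdata}) by
\begin{equation}
J=U=0,\qquad W=-2,\qquad e^{-2\beta}=\frac{e^{u/4}(1-D^2)Z}{f_N},\qquad Q=2\eth(\beta-\log f_N).
\label{eq:newdata}
\end{equation}
Let $0<N'<N+1$. For small $\lambda$ these data are well defined, and have a regular solution, for
\[
0\le u\le\frac{4N'}{n}\log\frac1\lambda .
\]
It describes the same spacetime. Its cones meet $\scri$ at $u_S=u+o(1)$, uniformly in this range.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{p:limit} with $\delta=e^{-u/4}\ge\eps^{N'}$. Here $f_N\to2/e$, for which $\phi=0$ and $a=2$. Arguing along subsequences, all these cones are regular for small $\eps$ and arrive as stated. Lemma~\ref{l:cones} gives a regular solution. It remains to compute its data on $\Gamma$.

The cuts are round spheres of radius $2$, and $\partial_u=Z_{,u}\partial_Z$ generates $\Gamma$. Hence $J=U=0$ and $W=-2$.

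By (\ref{eq:kruskal}), $g(\partial_u,k)=4Z_{,u}=-e^{-u/4}f_N$. So $l=e^{u/4}k/f_N$ on $\Gamma$. The expansion of $l$ at $r=2$ is $e^{-2\beta}$, and (\ref{eq:theta0}) gives the formula for $\beta$. In particular its right side is positive.

Finally, $\partial_Z$ is parallel along $\Gamma$. So the $u$ component of $\nabla_A\partial_u$ is $D_A\log|Z_{,u}|=D_A\log f_N$. For the metric (\ref{eq:bs}), at a point where $U=0$, this Christoffel symbol equals $D_A\beta-Q_A/2$. That gives $Q$.
\end{proof}

For $N=n$ the data are explicit:
\begin{equation}
e^{-2\beta}=\frac{1+\frac e2\lambda m\,(e^{u/4}-1)}{1-\frac e2\lambda F},\qquad
Q=2\eth\Big(\beta-\log\big(1-\tfrac e2\lambda F\big)\Big).
\label{eq:first}
\end{equation}
They can be computed from (\ref{eq:mF}) before the evolution starts. For dust they give a lifespan of at least $(8-o(1))\log(1/\lambda)$, twice that of (\ref{eq:bdata}). Larger $N$ gives any prescribed factor. It requires the perturbation coefficients $h_j$, $j\le N$, on the horizon.

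\subsection{The constant term}

\begin{prop}
\label{p:const}
(i) If $\max F\le m_+/3$, then $c_+=c_-$. This holds whenever ${\rm supp}\,m$ covers at most $1/15$ of the sphere.

(ii) If $m$ is axisymmetric and is a convex function of the cosine of the polar angle, then $c_+=c_-=m_+$.
\end{prop}

\begin{proof}
For $f=c-F$ we have $b=4|DF|/f$. In a frame along and across $\ell$,
\begin{equation}
{\cal A}=\frac4fDDF+{\rm diag}\Big(\frac1{\Phi'}+\frac{b^2}4,\ b\cot\Phi\Big).
\label{eq:AF}
\end{equation}
Let $X=[1-b^2\xi^2(1-2\xi)]^{-1}$, and let $\langle\cdot\rangle$ be the mean over $0\le\xi\le1/2$. Then
\[
1\le X\le(1-b^2/27)^{-1},\qquad \Phi'=I/2,\qquad I:=\langle X^{3/2}\rangle\ge1+b^2/32 .
\]

(i) We first bound $DF$. Subtract from $F$ its reflection in a great circle. The difference vanishes on the circle, and $1-D^2$ applied to it is at most $m_+$ in absolute value. Let $z$ be the height above the plane of the circle. On the hemisphere $z\ge0$ we have $(1-D^2)\log(1+z)\ge1$. So the difference is at most $m_+\log(1+z)$ in absolute value there. Its normal derivative on the circle gives $|DF|\le m_+/2$. Hence $b\le3$ for all $c\ge m_+$. Also $3<b_\pi$, since $\Phi(3)\le(3/2)^{3/2}$.

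We claim that $f{\cal A}$ increases strictly with $c$ at each point. Where $DF=0$ this is clear. Elsewhere $b$ decreases with $c$, and with $\psi=b\Phi'$,
\[
f{\cal A}=4DDF+4|DF|\,{\rm diag}\Big(\frac1\psi+\frac b4,\ \cot\Phi\Big).
\]
So it suffices to show that $\psi'>\psi^2/4$ for $0<b\le3$. By Jensen's inequality,
\[
2\psi'=\langle3X^{5/2}-2X^{3/2}\rangle\ge3I^{5/3}-2I .
\]
It is thus enough that $3I^{-1/3}-2/I>b^2/8$. The left side equals $1$ at $I=1$, and increases while $I^{2/3}<2$. Here $I>1$ and $I^{2/3}\le3/2$, which settles $b^2\le8$. For $8\le b^2\le9$ we have $I\ge5/4$, so the left side exceeds $1.18>9/8$.

It follows that $a[c-F]\le0$ implies $a[c'-F]<0$ for $m_+<c'<c$. Hence $c_+=c_-$.

For the last sentence of (i), expand in spherical harmonics. The Cauchy-Schwarz inequality gives
\[
F^2\le\frac1{4\pi}\oint m^2\ \sum_{l\ge0}\frac{2l+1}{(1+l+l^2)^2}
\le\frac{m_+^2}{15}\Big(1+\frac13+\frac14\Big)<\frac{m_+^2}9 .
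\]

(ii) Let $\vartheta$ be the polar angle and $z=\cos\vartheta$. Differentiating (\ref{eq:mF}) twice, $S=F_{,zz}$ satisfies
\[
7S-(1-z^2)S_{,zz}+6zS_{,z}=m_{,zz}\ge0 .
\]
Evaluating this at a minimum of $S$ on $[-1,1]$, endpoints included, gives $S\ge0$.

Let $c>m_+$. We have $1/\Phi'\ge2(1-b^2/27)^{3/2}\ge2-b^2/9$. So the meridional eigenvalue of (\ref{eq:AF}) is at least
\[
\frac2f\,(c-F+2F_{,\vartheta\vartheta})=\frac2f\,\big(c-m+(1-z^2)S\big)>0 .
\]
Give $b=\phi_{,\vartheta}$ its sign, and extend $\Phi$ as an odd function. By (\ref{eq:A}), this positivity says that $\vartheta+\Phi(b)$ increases strictly wherever $|b|<b_\pi$.

Now $b=0$ at both poles. If $|b|$ reached $b_\pi$, then $\Phi(b)$ would fall by $\pi$ across an interval on which $|b|<b_\pi$, which is impossible. So $\vartheta+\Phi(b)$ increases from $0$ to $\pi$. The azimuthal eigenvalue,
\[
b\cot\vartheta+b\cot\Phi=\frac{b}{\sin\Phi}\,\frac{\sin(\vartheta+\Phi)}{\sin\vartheta},
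\]
is then positive too. At the poles the two eigenvalues agree. Thus $a[c-F]>0$ for all $c>m_+$.
\end{proof}

\subsection{Spherical shell and matter ball}

In the tests of~\cite{bglmw} the matter falls radially, with initial density $\lambda\hat\rho(r)G(x^A)$ and constant specific energy ${\cal E}=\sqrt{1+E}$, where $E>0$. Put $\varsigma=\sqrt{E+2/r}$. The geodesics are the integral curves of a smooth stationary field with $dr/d\tau=-\varsigma$, so (C) holds. A particle starting at radius $r$ crosses the horizon at
\[
\nu_H(r)=2r_*+\int_2^r\frac{dr'}{\varsigma({\cal E}+\varsigma)} .
\]
Conservation of rest mass reads $4\mathring\rho\,{\cal E}\,d\nu=\hat\rho\,G\,|v_r|\,r^2dr$, where $|v_r|=({\cal E}+\varsigma)/(1-2/r)$. Hence $m=m_1G$, with
\[
m_1=8\pi{\cal E}\int\hat\rho(r)\,\frac{{\cal E}+\varsigma}{1-2/r}\,e^{-\nu_H(r)/4}\,r^2dr .
\]
For smooth data with $G$ convex in $z=\cos\vartheta$, Theorem~\ref{th:life} and Proposition~\ref{p:const} give
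\begin{equation}
u_*=4\log\frac{2}{e\lambda\,m_1\max G}+o(1).
\label{eq:closed}
\end{equation}

The spherical shell has $G=1$, and it provides a check. Let a thin shell of energy $\Delta M$ cross the horizon at $\nu_0$. Then $\lambda m=2\Delta M\,e^{-\nu_0/4}$, and (\ref{eq:closed}) gives $u_*=\nu_0-4-4\log\Delta M+o(1)$. This is the retarded time of the ray that meets the shell at the new horizon radius $2+2\Delta M$.

The matter ball of~\cite{bglmw} has $G=(\mu-\varpi)_+^4$, with $\varpi=(1-z)/(1+z)$ and $\mu=0.4$. Convexity in $z$ amounts to $(\mu-\varpi)(1+z)\le3$, which holds. This profile is only $C^3$ at its edge, so (\ref{eq:closed}) applies to convex versions of it for which $\hat w$ is smooth. For these, the second part of Theorem~\ref{th:life} applies as well. The runs displayed in~\cite{bglmw} have $\lambda=10^{-9}$ and are shown up to $u=21.5$, while $4\log(1/\lambda)\approx83$. There is thus no conflict with the stability reported there.

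\section{Conclusion}

We have proved that the characteristic problem for the capture of a perfect fluid has a solution out to null infinity, with no symmetry assumed. The main findings are the following.
\begin{itemize}
\item With Schwarzschild data on the past horizon, the lifespan is $4M\log(1/\lambda)+O(1)$. The constant term is exact under either condition of Proposition~\ref{p:const}.
\item When $m$ is not constant, the evolution ends in a caustic on $\scri$ and misses a regular part of the radiation zone.
\item Changing $\beta$ and $Q$ on the worldtube multiplies the lifespan by any prescribed factor, for small enough $\lambda$.
\end{itemize}

The results concern the continuum equations, and assume a small amplitude, a smooth Makino variable and no shell crossing. For general $m$ we have only placed the constant term between the two values in (\ref{eq:life}). We have not shown that a slicing adapted to the exact event horizon lasts for all retarded time.

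\section*{APPENDIX}

Here are the equations used in Proposition~\ref{p:far}. In this Appendix, symbols have their Newman-Penrose meaning~\cite{np}. The tetrad is parallel along $l$, with $m$ tangent to the cuts of $\Sigma$, and
\[
D=\partial_s,\qquad \Delta=\partial_{u'}+A\partial_s+X^A\partial_A,\qquad \delta=\omega\partial_s+\zeta^A\partial_A .
\]
Then $\kappa=\epsilon=\pi=0$, $\rho=\bar\rho$ and $\tau=\bar\alpha+\beta$. The symmetric hyperbolic structure of the equations in such a gauge is due to Friedrich~\cite{friedrich}; see also~\cite{ripley}. With $\xi=1/s$, define
\begin{gather*}
\hat\rho=s^2\rho+s,\qquad \hat\sigma=s^2\sigma,\qquad
(\hat\zeta^A,\hat\alpha,\hat\beta,\hat\tau,\hat\lambda,\hat\mu)=s\,(\zeta^A,\alpha,\beta,\tau,\lambda,\mu),\\
\hat\omega=s(\omega+s\tau),\qquad \hat A=A+s(\gamma+\bar\gamma),\qquad \psi_k=s^{5-k}\Psi_k .
\end{gather*}
Then $\omega=\xi\hat\omega-\hat\tau$ and $B:=A/s=\xi\hat A-\gamma-\bar\gamma$ are regular. A null frame for $\xi^2g$ is
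\begin{equation}
\hat D=-\partial_\xi,\qquad \Delta=\partial_{u'}+X^A\partial_A-\xi B\partial_\xi,\qquad
\hat\delta=\hat\zeta^A\partial_A-\xi\omega\partial_\xi .
\label{eq:frame}
\end{equation}

The radial vacuum equations of~\cite{np} become
\begin{align*}
\hat D\hat\rho&=\hat\rho^2+|\hat\sigma|^2, &
\hat D\hat\sigma&=2\hat\rho\hat\sigma+\xi\psi_0,\\
\hat D\hat\zeta^A&=\hat\rho\hat\zeta^A+\hat\sigma\bar{\hat\zeta}^A, &
\hat D\hat\omega&=\hat\rho\hat\omega+\hat\sigma\bar{\hat\omega}+\psi_1,\\
\hat D\hat\alpha&=\hat\rho\hat\alpha+\bar{\hat\sigma}\hat\beta, &
\hat D\hat\beta&=\hat\rho\hat\beta+\hat\sigma\hat\alpha+\xi\psi_1,\\
\hat D\hat\lambda&=\hat\rho\hat\lambda+\bar{\hat\sigma}\hat\mu, &
\hat D\hat\mu&=\hat\rho\hat\mu+\hat\sigma\hat\lambda+\psi_2,\\
\hat D\gamma&=\hat\tau\hat\alpha+\bar{\hat\tau}\hat\beta+\xi\psi_2, &
\hat D\nu&=\hat\tau\hat\lambda+\bar{\hat\tau}\hat\mu+\psi_3,\\
\hat DX^A&=2\,{\rm Re}\,(\hat\tau\bar{\hat\zeta}^A), &
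\hat D\hat A&=2\,{\rm Re}\,(\hat\tau\bar{\hat\omega}+\psi_2).
\end{align*}
For $k=0,\dots,3$ the Bianchi identities become
\begin{align*}
\hat D\psi_{k+1}-\bar{\hat\delta}\psi_k={}&-k\xi\hat\lambda\psi_{k-1}+\big[(2k-4)\hat\alpha-(5-k)\bar\omega\big]\psi_k+(4-k)\hat\rho\psi_{k+1},\\
\Delta\psi_k-\hat\delta\psi_{k+1}={}&k\xi\nu\psi_{k-1}+\big[(4-2k)\gamma-(k+1)\xi\hat\mu+(5-k)B\big]\psi_k\\
&+\big[(2k-2)\hat\beta-(4-k)\xi\hat\omega\big]\psi_{k+1}+(3-k)\hat\sigma\psi_{k+2}.
\end{align*}
All coefficients are polynomial in $\xi$ and the unknowns.

Let $\cal Y$ denote the list of variables in the radial equations. The energy current is
\[
|{\cal Y}|^2\hat D+\sum_{k=0}^3\Big(|\psi_k|^2\Delta+|\psi_{k+1}|^2\hat D-2\,{\rm Re}\,(\bar\psi_k\psi_{k+1}\hat\delta)\Big).
\]
Each summand is future null or zero, and the flux through a spacelike hypersurface controls all the variables. Multiplying each pair of Bianchi identities by $\bar\psi_{k+1}$ and $\bar\psi_k$ shows that the principal terms form the divergence of this current. The same holds for differences of solutions and for their derivatives. The variables on the two stereographic patches are related by a fixed invertible linear map, so the estimates combine by a partition of unity.

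On the part of $u'=0$ outside $\Sigma$ we have $\psi_0=0$. The $\hat D$ equations are then ordinary differential equations in $\xi$, solved from $\Sigma$ in the order
\[
(\hat\rho,\hat\sigma),\quad \hat\zeta^A,\quad (\hat\alpha,\hat\beta,\hat\omega,\psi_1),\quad
(\hat\lambda,\hat\mu,\psi_2),\quad (\gamma,X^A,\hat A),\quad (\nu,\psi_3),\quad \psi_4 .
\]
The equation for $\Delta\psi_0$ next gives $\partial_{u'}\psi_0$. The differentiated equations, solved in the same order, give the other $u'$ derivatives, and so on to all orders. Each step is regular on $0\le\xi\le1/3$, and so preserves an $O_*(\eps^n)$ deviation from the Schwarzschild values.

\end{document}
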